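\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\begin{document}

\title[Curvature tensors of Damek--Ricci spaces]
{Characterization of Damek--Ricci spaces by their curvature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

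\begin{abstract}
Tricerri and Vanhecke have shown that a Riemannian manifold
which has at every point the curvature tensor of an irreducible symmetric space
is locally isometric to that space.
For a nonsymmetric Einstein model,
their argument determines only the length of the covariant derivative of the curvature.
In this paper, we prove that every Damek--Ricci space is locally determined
by its curvature tensor among all Riemannian manifolds.
No completeness, homogeneity, or harmonicity is assumed.
As an application, we show that the curvature tensor of a nonsymmetric Damek--Ricci space
cannot be uniformly approximated on closed manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The problem of recovering a homogeneous space from its curvature at a point
goes back to Singer (\cite{Sin}).
It is usually formulated in the following terms.

\begin{Def}
Let $S$ be a homogeneous Riemannian manifold, and $R$ be its curvature tensor at a point $o$.
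A Riemannian manifold $M$ with curvature tensor $R^M$ is said to be \textit{modelled on $S$}
if, for every $p \in M$, there is a linear isometry $u : T_o S \to T_p M$ such that
\begin{align}
u^\ast R^M_p = R .
\end{align}
\end{Def}

Such a manifold is curvature homogeneous, but it need not be locally isometric to $S$.
There are inhomogeneous examples (\cite{Sek, FKM}),
and there are homogeneous spaces with the same curvature tensor
which are not locally isometric (\cite{Las}).
For instance, the local metrics modelled on the three-dimensional Heisenberg group
depend on arbitrary functions (\cite{Kow}).
An account of the subject can be found in \cite{BKV}.

Einstein models appear to be much more rigid.
Every curvature homogeneous Einstein four-manifold is locally symmetric (\cite{Der}).
In arbitrary dimension, the basic result is due to Tricerri and Vanhecke.

\begin{Thm}[\cite{TV}]
\label{thm:TV}
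A Riemannian manifold modelled on an irreducible Riemannian symmetric space $S$
is locally isometric to $S$.
\end{Thm}

Their proof uses a formula of Lichnerowicz,
which shows that $\nabla R^M$ has the same length on $M$ as on the model.
This settles the matter if the length is zero.
If it is not, one still has to find the tensor $\nabla R^M$ itself.

The natural nonsymmetric models to consider are the Damek--Ricci spaces.
They are Einstein solvmanifolds attached to Clifford modules,
and generalize the complex, quaternionic, and octonionic hyperbolic spaces.
The nonsymmetric ones are the counterexamples to the Lichnerowicz conjecture found in \cite{DR}.
By a theorem of Heber (\cite{Heb}), they are, up to scaling,
the only simply-connected homogeneous harmonic manifolds which are not symmetric.
Their curvature has been studied in detail by Berndt, Tricerri, and Vanhecke (\cite{BTV}).
To our knowledge, however, the question of whether the conclusion of Theorem~\ref{thm:TV}
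holds for this class has remained open.

Our main result answers this question affirmatively, for all Clifford modules.

\begin{Thm}
\label{thm:main}
Let $S$ be a Damek--Ricci space, and $M$ be a Riemannian manifold modelled on $S$.
Then $M$ is locally isometric to $S$.
More precisely, if a linear isometry $u : T_o S \to T_p M$ satisfies $u^\ast R^M_p = R$,
then $u$ or $-u$ is the differential of an isometry
from a neighborhood of $o$ onto a neighborhood of $p$.
\end{Thm}

The choice of sign cannot be avoided if $S$ is nonsymmetric,
since $-I$ preserves $R$ but not $\nabla R$.
The theorem has the following immediate consequences.

\begin{Cor}
\label{cor:global}
Let $S$ be a Damek--Ricci space.
\begin{enumerate}
\item[$(1)$]
Every manifold modelled on $S$ is locally homogeneous and locally harmonic.
If it is connected, simply-connected, and complete, then it is isometric to $S$.
\item[$(2)$]
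The stabilizer of $R$ in $\mathrm{O}(T_o S)$ is generated by
the linear isotropy group of $S$ and $-I$.
\end{enumerate}
\end{Cor}

Since Theorem~\ref{thm:main} is local, it can also be applied to limits of metrics.
We say that $M$ is \textit{$\varepsilon$-modelled on $S$} if, for every $p \in M$,
some linear isometry $u : T_o S \to T_p M$ satisfies $|u^\ast R^M_p - R| \le \varepsilon$.

\begin{Cor}
\label{cor:closed}
For every nonsymmetric Damek--Ricci space $S$, there exists $\varepsilon > 0$ such that
no closed Riemannian manifold is $\varepsilon$-modelled on $S$.
\end{Cor}

Here no bound on the diameter, the injectivity radius, or the derivatives of the curvature is required.
By contrast, every symmetric Damek--Ricci space has closed quotients (\cite{Bor}).

Our proof starts from the same formula as \cite{TV}.
We apply it to individual components of the curvature tensor in frames where they are critical,
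an idea which goes back to Berger (\cite{Ber}).
The point is that a Damek--Ricci space has critical components whose Hessians are semidefinite
and vanish on the connection form of the model.
After that we use the second Bianchi identity,
as is customary for curvature tensors built from Clifford modules (see \cite{Nik}),
and a Riccati equation.
We do not decide the more general question of whether every
curvature homogeneous Riemannian Einstein manifold is locally homogeneous.

\section{Notes on curvature homogeneous Einstein manifolds}
\label{sec:notes}

In this section, we fix our conventions and derive a family of quadratic identities
for the connection form of a manifold modelled on an Einstein Lie group.
We put
\begin{align*}
R(X,Y) & = [\nabla_X , \nabla_Y] - \nabla_{[X,Y]} , \\
R(X_1,X_2,X_3,X_4) & = \inner{R(X_1,X_2)X_3}{X_4} , \\
(X \wedge Y) W & = \inner{Y}{W} X - \inner{X}{W} Y .
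\end{align*}
The transpose of a linear map $K$ is denoted by $K^\top$,
and $\inner{K}{L} := \tr (K^\top L)$.
A skew-symmetric endomorphism $\xi$ acts on tensors as a derivation.
For an algebraic curvature tensor $T$, this means
\begin{align*}
(\xi \cdot T)(X_1, \ldots , X_4) & = - \sum_{k} T(X_1, \ldots , \xi X_k , \ldots , X_4) , \\
(\xi \cdot T)(X,Y) & = [\xi , T(X,Y)] - T(\xi X , Y) - T(X , \xi Y) .
\end{align*}

Let $S$ be a Lie group with a left-invariant Einstein metric, and $\fs$ be its Lie algebra.
We take the identity element as $o$, so that $R$ is a tensor on $\fs = T_o S$.

\begin{Def}
Let $M$ be modelled on $S$.
An \textit{adapted frame} on an open set $O \subset M$ is a smooth family of linear isometries
$u_p : \fs \to T_p M$ $(p \in O)$ with $u_p^\ast R^M_p = R$.
\end{Def}

The orbit map $\mathrm{O}(\fs) \to \mathrm{O}(\fs) \cdot R$ has smooth local sections.
Hence every linear isometry $u$ with $u^\ast R^M_p = R$
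extends to an adapted frame on a connected neighborhood of $p$.
Given an adapted frame, we regard the elements of $\fs$ as vector fields on $O$,
and write $R$ also for $R^M$.
The \textit{connection form} $\tau$ is defined by
\begin{align}
\tau_X Y := \nabla_X Y \quad (X, Y \in \fs) .
\end{align}
Each $\tau_X$ is a function on $O$ with values in $\so(\fs)$, and $\nabla_X R = \tau_X \cdot R$.
The left-invariant frame of $S$ is adapted.
Its connection form is constant, and is denoted by $\Lambda$.
It satisfies
\begin{align}
\label{eq:Lambda}
[X,Y] = \Lambda_X Y - \Lambda_Y X , \quad
R(X,Y) = [\Lambda_X , \Lambda_Y] - \Lambda_{[X,Y]} .
\end{align}

\begin{Def}
A linear function $f$ on the space of algebraic curvature tensors of $\fs$
is said to be \textit{critical} if $f(\xi \cdot R) = 0$ for all $\xi \in \so(\fs)$.
Its \textit{Hessian} is the bilinear form
\begin{align}
q_f(\xi , \eta) := f(\xi \cdot (\eta \cdot R)) \quad (\xi , \eta \in \so(\fs)) .
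\end{align}
\end{Def}

The Hessian is symmetric, because $f([\xi,\eta] \cdot R) = 0$.
We fix an orthonormal basis $\{ e_k \}$ of $\fs$.

\begin{Prop}
\label{prop:bochner}
Let $f$ be critical. Then the connection form of any adapted frame satisfies
\begin{align}
\label{eq:bochner}
\sum_k q_f(\tau_{e_k} , \tau_{e_k}) = \sum_k q_f(\Lambda_{e_k} , \Lambda_{e_k})
\end{align}
at every point.
In particular, $|\nabla R|$ has the same value on $M$ as on $S$.
\end{Prop}

\begin{proof}
The rough Laplacian of the curvature tensor of $M$ is
\begin{align}
\Delta R = \sum_k \tau_{e_k} \cdot (\tau_{e_k} \cdot R) + \delta \cdot R , \quad
\delta := \sum_k \big( e_k(\tau_{e_k}) - \tau_{\nabla_{e_k} e_k} \big) .
\end{align}
Since $\delta$ takes values in $\so(\fs)$,
the left-hand side of \eqref{eq:bochner} equals $f(\Delta R)$.
The right-hand side is the same quantity for $S$.
Both manifolds are Einstein with the same constant.
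When the Ricci tensor is parallel,
$\Delta R$ is a universal quadratic expression in $R$ (\cite[Lemma~7.2]{Ham}).
This proves \eqref{eq:bochner}.
The last assertion is the case $f(T) = \inner{T}{R}$,
for which $q_f(\xi,\xi) = - |\xi \cdot R|^2$.
\end{proof}

\section{The curvature tensors of Damek--Ricci spaces}
\label{sec:DR}

In this section, we describe $R$ and $\nabla R$ for a Damek--Ricci space,
and compute the Hessians of the critical functions which we need.

\subsection{The solvable Lie algebras}

The material of this subsection is standard, and can be found in \cite[Chapter~4]{BTV}.
Let $\fv$ and $\fz$ be Euclidean spaces of dimensions $n \ge 1$ and $m \ge 1$,
and $J : \fz \to \so(\fv)$ be a linear map with $J_Z^2 = - |Z|^2 I$.

\begin{Def}
Consider the orthogonal sum $\fs := \R A \oplus \fv \oplus \fz$ with $|A| = 1$.
We make it a Lie algebra by requiring
$[\fv , \fv] \subset \fz$, $[\fv \oplus \fz , \fz] = 0$, and
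\begin{align*}
[A,U] = U , \quad [A,Z] = 2Z , \quad \inner{[U,V]}{Z} = 2 \inner{J_Z U}{V}
\end{align*}
for $U, V \in \fv$ and $Z \in \fz$.
The corresponding simply-connected Lie group $S$, with the induced left-invariant metric,
is called a \textit{Damek--Ricci space}.
\end{Def}

Our metric is $1/4$ times the one in \cite{BTV}.
We take orthonormal bases $\{ U_a \}$ of $\fv$ and $\{ Z_i \}$ of $\fz$, and put $J_i := J_{Z_i}$.

\begin{Prop}[\cite{CDKR, BTV}]
\label{prop:symmetric}
The space $S$ is symmetric exactly in the following cases$:$
$m = 1;$ $m = 3$ and $J_1 J_2 J_3 = \pm I;$ $(m,n) = (7,8)$.
\end{Prop}

It is convenient to treat $A$ and $\fz$ together.
We put $\fw := \R A \oplus \fz$, and extend $J$ linearly to $\fw$ by $J_A := I$.
The letters $x,y,z$ always denote elements of $\fw$.
One has
\begin{align}
J_x J_y^\top + J_y J_x^\top = 2 \inner{x}{y} I .
\end{align}
An element of $\so(\fs)$ is called \textit{even} if it preserves $\fw$ and $\fv$,
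and \textit{odd} if it maps each of them into the other.
By the Koszul formula, $\Lambda_A = 0$, $\Lambda_Z$ is even, $\Lambda_U$ is odd, and
\begin{align}
\label{eq:connection}
\begin{aligned}
& \Lambda_Z |_{\fw} = 2 A \wedge Z , & & \Lambda_Z |_{\fv} = - J_Z , \\
& \Lambda_U x = - J_x U , & & \inner{\Lambda_U V}{x} = \inner{J_x U}{V} .
\end{aligned}
\end{align}
Substituting these into \eqref{eq:Lambda}, we obtain
\begin{align}
R(x,y) z & = -4 (x \wedge y) z , \label{eq:R0} \\
R(U,x) y & = - J_y J_x^\top U , \quad
R(x,y) U = (J_y J_x^\top - J_x J_y^\top) U , \label{eq:R2} \\
R(U,V) |_{\fv} & = - U \wedge V
- \sum_{i=1}^m \big( J_i U \wedge J_i V - 2 \inner{J_i U}{V} J_i \big) . \label{eq:R4}
\end{align}
In particular, $S$ is Einstein with constant $-(n+4m)$.

We say that a covariant $4$-tensor has \textit{degree $d$} if,
on quadruples of vectors in $\fw \cup \fv$, it vanishes unless exactly $d$ of them lie in $\fv$.
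Even endomorphisms preserve the degree,
and odd ones send a tensor of degree $d$ to a sum of tensors of degrees $d \pm 1$.
The tensor $R$ is the sum of three parts $R_0$, $R_2$, and $R_4$ of degrees $0$, $2$, and $4$,
which are given by \eqref{eq:R0}, \eqref{eq:R2}, and \eqref{eq:R4}.

\subsection{The covariant derivative of the curvature}

Every even endomorphism annihilates $R_0$.
We introduce the two Lie algebras
\begin{align}
\fk := \{ \xi \in \so(\fs) \mid \xi \text{ is even and } \xi \cdot R_2 = 0 \} , \quad
\fh := \{ \xi \in \fk \mid \xi A = 0 \} .
\end{align}
Thus $\xi \cdot R$ has degree $4$ for every $\xi \in \fk$.

\begin{Lem}
\label{lem:k}
We have the following$:$
\begin{enumerate}
\item[$(1)$]
$\fk = \Lambda(\fz) \oplus \fh$, and the restriction maps
$\fk \to \so(\fw)$ and $\fh \to \so(\fz)$ are surjective.
\item[$(2)$]
An even endomorphism $\xi$ with $\xi A = 0$ lies in $\fh$ if and only if
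$[\xi , J_Z] = J_{\xi Z}$ for all $Z \in \fz$.
The elements of $\fh$ annihilate the tensors $\Lambda$ and $R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\xi$ be even.
By the first Bianchi identity, $\xi \cdot R_2$ is determined by
\begin{align}
\label{eq:xiR2}
(\xi \cdot R)(U,x) y
= \big( - [\xi , J_y J_x^\top] + J_y J_{\xi x}^\top + J_{\xi y} J_x^\top \big) U .
\end{align}
For $\xi = \Lambda_Z$, we have $\xi|_{\fv} = - J_Z$ and $J_{\xi x} = - J_Z J_x - J_x J_Z$,
so that \eqref{eq:xiR2} vanishes.
Hence $\Lambda(\fz) \subset \fk$.
This implies (1), since $\Lambda_Z A = -2Z$
and the elements $A \wedge Z$ generate the Lie algebra $\so(\fw)$.

If $\xi \in \fh$, then \eqref{eq:xiR2} with $x = A$ gives $[\xi , J_Z] = J_{\xi Z}$.
Conversely, an even $\xi$ with this property and with $\xi A = 0$
is a skew-symmetric derivation of $\fs$.
It therefore annihilates $\Lambda$ and $R$, which shows (2).
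\end{proof}

For $Z \in \fz$, we put $F_Z := \Lambda_Z \cdot R$.
It has degree $4$, and so can be regarded as an algebraic curvature tensor on $\fv$.
These tensors determine the whole covariant derivative of $R$.

\begin{Lem}
\label{lem:nablaR}
We have the following$:$
\begin{enumerate}
\item[$(1)$]
If $\xi$ is odd and $x , y \in \fw$ are orthonormal, then
\begin{align*}
(\xi \cdot R)(x,y) y = -3 J_x ( J_x^\top \xi x - J_y^\top \xi y ) .
\end{align*}
\item[$(2)$]
For $U \in \fv$, the tensor $\Lambda_U \cdot R$ has degree $3$,
and vanishes whenever one of its arguments is $A$.
For $V_1, V_2, V_3 \in \fv$ and $Z \in \fz$, it satisfies
\begin{align}
\label{eq:LU}
(\Lambda_U \cdot R)(V_1 , V_2 , V_3 , Z) = (1/2) F_Z(V_1 , V_2 , V_3 , U) .
\end{align}
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:R0} and \eqref{eq:R2}, we have
\begin{align*}
(\xi \cdot R)(x,y) y
& = \xi R(x,y) y - R(\xi x , y) y - R(x , \xi y) y - R(x,y) \xi y \\
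& = -4 \xi x + \xi x - J_y J_x^\top \xi y - 2 J_y J_x^\top \xi y .
\end{align*}
Since $J_y J_x^\top = - J_x J_y^\top$, this proves (1).

Let $T := \Lambda_U \cdot R$, which is a sum of tensors of degrees $1$ and $3$.
For a unit vector $x$, one has $J_x^\top \Lambda_U x = -U$.
Hence (1) gives $T(x,y)y = 0$ for all $x,y \in \fw$.
Then $T(x,y)z$ is totally skew-symmetric, and vanishes by the first Bianchi identity.
Thus $T$ has degree $3$.
Next, \eqref{eq:connection} and \eqref{eq:R2} give
\begin{align*}
\Lambda_U R(V_1,V_2) A & = -2 \sum_i \inner{J_i V_1}{V_2} J_i U , \\
- R(\Lambda_U V_1 , V_2) A - R(V_1 , \Lambda_U V_2) A
& = \Big( V_1 \wedge V_2 + \sum_i J_i V_1 \wedge J_i V_2 \Big) U , \\
- R(V_1,V_2) \Lambda_U A & = R(V_1,V_2) U .
\end{align*}
The sum of the left-hand sides is $T(V_1,V_2)A$,
and the sum of the right-hand sides is zero by \eqref{eq:R4}.
Hence $T$ vanishes whenever one argument is $A$.

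Finally, \eqref{eq:Lambda} and \eqref{eq:R2} show
$[\Lambda_Z , \Lambda_U] = R(Z,U) = \Lambda_{J_Z U}$, and therefore
\begin{align*}
\Lambda_Z \cdot T - \Lambda_U \cdot F_Z = \Lambda_{J_Z U} \cdot R .
\end{align*}
We evaluate this at $(V_1,V_2,V_3,A)$.
All the terms in which $A$ remains as an argument vanish.
Since $\Lambda_Z A = -2Z$ and $\Lambda_U A = -U$, the other terms give \eqref{eq:LU}.
\end{proof}

We now compute some traces of $F_Z$. For $L \in \so(\fv)$, let
\begin{align}
F_Z[L] := \sum_a F_Z(U_a , L U_a) \in \so(\fv) .
\end{align}
We also define an endomorphism of $\fv$ by
\begin{align}
\Theta :=
\begin{cases}
(n - 2m + 6) I & (m \ne 3) , \\
n I - \tr (J_1 J_2 J_3) \, J_1 J_2 J_3 & (m = 3) .
\end{cases}
\end{align}
It commutes with every $J_Z$, and does not depend on the basis $\{ Z_i \}$.

\begin{Lem}
\label{lem:trace}
We have $F_Z[J_Z] = 0$ for every $Z \in \fz$.
If $Z , Z' \in \fz$ are orthonormal, then
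\begin{align}
\label{eq:trace}
F_Z[J_{Z'}] = 4 \Theta J_{Z'} J_Z , \quad F_Z[J_{Z'} J_Z] = 4 \Theta J_{Z'} .
\end{align}
If $S$ is nonsymmetric, then $m \ge 2$ and $\Theta$ is invertible.
\end{Lem}

\begin{proof}
We may assume $Z = Z_1$ and $Z' = Z_2$.
Put $K_i := J_i J_1$ for $i \ge 2$, so that $[-J_1 , J_i] = 2 K_i$.
It follows from \eqref{eq:R4} that
\begin{align*}
F_Z(U,V) = -2 \sum_{i \ge 2} \big( & J_i U \wedge K_i V + K_i U \wedge J_i V \\
& - 2 \inner{J_i U}{V} K_i - 2 \inner{K_i U}{V} J_i \big) .
\end{align*}
For $P, Q, L \in \so(\fv)$, one has $\sum_a P U_a \wedge Q L U_a = PLQ + QLP$. Hence
\begin{align}
\label{eq:FL}
F_Z[L] = 4 \sum_{i \ge 2}
\big( \inner{J_i}{L} K_i + \inner{K_i}{L} J_i - J_i L K_i - K_i L J_i \big) .
\end{align}
For $L = J_1$, the inner products vanish,
and $J_i J_1 K_i = -I = - K_i J_1 J_i$.
This shows the first assertion.

For $i \ge 3$, the Clifford relations give
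\begin{align*}
J_i J_2 K_i + K_i J_2 J_i = 2 K_2 , \quad J_i K_2 K_i + K_i K_2 J_i = 2 J_2 ,
\end{align*}
and for $i = 2$ the right-hand sides change sign.
We also have $\inner{J_i}{J_j} = \inner{K_i}{K_j} = n \delta_{ij}$
and $\inner{K_i}{J_j} = \tr (J_1 J_i J_j)$.
Thus \eqref{eq:FL} becomes
\begin{align*}
(1/4) F_Z[J_2] & = (n - 2m + 6) K_2 - \sum_{i \ge 3} \tr (J_1 J_2 J_i) J_i , \\
(1/4) F_Z[K_2] & = (n - 2m + 6) J_2 + \sum_{i \ge 3} \tr (J_1 J_2 J_i) K_i .
\end{align*}
If $m = 2$, the sums are empty.
If $m \ge 4$, the traces vanish, since $J_1 J_2 J_i$ anticommutes with a fourth generator.
If $m = 3$, we use $J_3 = (J_1 J_2 J_3) K_2$ and $K_3 = - (J_1 J_2 J_3) J_2$.
This proves \eqref{eq:trace} in all cases.

Assume that $S$ is nonsymmetric, so that the cases in Proposition~\ref{prop:symmetric} do not occur.
If $m = 3$, then $J_1 J_2 J_3$ is a symmetric involution different from $\pm I$.
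Its trace has absolute value less than $n$, and $\Theta$ is positive definite.
Otherwise, we claim $n > 2m - 6$.
This is clear for $m = 2$.
For the other values, it follows from the dimensions of Clifford modules:
$n \ge 8$ for $4 \le m \le 6$, $n \ge 16$ for $m = 7$ (as $n = 8$ is excluded),
and $n \ge 2^{\lfloor m/2 \rfloor}$ for $m \ge 8$.
\end{proof}

\begin{Prop}
\label{prop:injective}
Let $S$ be nonsymmetric, and $X \in \fs$.
Then $\Lambda_X \cdot R = 0$ if and only if $X \in \R A$.
Furthermore, there is $c > 0$ such that $|F_Z|^2 = c |Z|^2$ for all $Z \in \fz$.
\end{Prop}

\begin{proof}
Let $Z, Z' \in \fz$ be orthonormal.
By Lemma~\ref{lem:trace}, $F_Z[J_{Z'}]$ is invertible, and in particular $F_Z \ne 0$.
If $\Lambda_U \cdot R = 0$, then \eqref{eq:LU} gives $F_Z[J_{Z'}] U = 0$, and hence $U = 0$.
The first assertion follows, since $\Lambda_U \cdot R$ and $F_Z$ have different degrees.
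By Lemma~\ref{lem:k}, the connected group with Lie algebra $\fh$ preserves $\Lambda$ and $R$,
and is transitive on the unit sphere of $\fz$.
This shows the second assertion.
\end{proof}

\subsection{Critical functions with semidefinite Hessians}

For an algebraic curvature tensor $T$ on $\fs$, we define
\begin{align}
f_1(T) := \sum_i T(Z_i , A , A , Z_i) , \quad
f_2(T) := \sum_{i,a} T(A , Z_i , U_a , J_i U_a) .
\end{align}
They depend only on the parts of $T$ of degrees $0$ and $2$, respectively.

\begin{Prop}
\label{prop:hessian}
The functions $f_1$ and $f_2$ are critical, and their Hessians $q_1$ and $q_2$ satisfy the following$:$
\begin{enumerate}
\item[$(1)$]
If $b$ is the odd part of $\xi \in \so(\fs)$, then
\begin{align*}
q_1(\xi , \xi) = 6 \sum_i | b Z_i - J_i b A |^2 .
\end{align*}
\item[$(2)$]
If $\xi = \Lambda_U + \eta + \kappa$ with $U \in \fv$, $\eta \in \fk$, and $\kappa \in \so(\fv)$, then
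\begin{align*}
q_2(\xi , \xi) = -2 \sum_i | [\kappa , J_i] |^2 .
\end{align*}
\end{enumerate}
In particular, $q_1(\Lambda_X , \Lambda_X) = q_2(\Lambda_X , \Lambda_X) = 0$ for every $X \in \fs$.
\end{Prop}

\begin{proof}
If $\xi$ is odd, then $\xi \cdot R$ has only parts of odd degree,
and both functions vanish on it.

If $\eta$ is even, then $\eta \cdot R$ has only parts of degrees $2$ and $4$.
Hence neither $\eta \cdot R$ nor $\xi \cdot (\eta \cdot R)$ has a part of degree $0$,
for any $\xi \in \so(\fs)$.
Thus $f_1$ is critical, and the even endomorphisms lie in the kernel of $q_1$.
For odd $b$ and orthonormal $x,y \in \fw$, Lemma~\ref{lem:nablaR}~(1) gives
\begin{align*}
(b \cdot (b \cdot R))(x,y,y,x)
& = -2 (b \cdot R)(x,y,y,bx) - 2 (b \cdot R)(y,x,x,by) \\
& = 6 \, | J_x^\top b x - J_y^\top b y |^2 .
\end{align*}
Taking $x = Z_i$ and $y = A$, we obtain (1).

By Lemma~\ref{lem:k}~(1), every even endomorphism lies in $\fk + \so(\fv)$.
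For $\eta \in \fk$, the tensor $\eta \cdot R$ has degree $4$, so that $f_2(\eta \cdot R) = 0$.
For $\kappa \in \so(\fv)$, the relation $R(A,Z_i)|_{\fv} = 2 J_i$ gives
\begin{align*}
f_2(\kappa \cdot R) & = 2 \sum_i \inner{[\kappa , J_i]}{J_i} = 0 , \\
f_2(\kappa \cdot (\kappa \cdot R)) & = 2 \sum_i \inner{[\kappa , [\kappa , J_i]]}{J_i}
= -2 \sum_i | [\kappa , J_i] |^2 .
\end{align*}
Hence $f_2$ is critical.
For (2), it remains to show that $\fk$ and $\Lambda(\fv)$ lie in the kernel of $q_2$.
For $\fk$, this again follows from the degrees.
Let $T := \Lambda_U \cdot R$ and $\xi \in \so(\fs)$,
and denote by $V$ the $\fv$-component of $\xi A$.
Then Lemmas~\ref{lem:nablaR}~(2) and \ref{lem:trace} yield
\begin{align*}
q_2(\xi , \Lambda_U) = - \sum_{i,a} T(V , Z_i , U_a , J_i U_a)
= - \frac{1}{2} \sum_i \inner{F_{Z_i}[J_i] V}{U} = 0 .
\end{align*}
This proves (2).
The last assertion follows from \eqref{eq:connection} and $\Lambda(\fz) \subset \fk$.
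\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main} and its corollaries.
If $S$ is symmetric, then $\nabla R = 0$ on $M$ by Proposition~\ref{prop:bochner},
and the theorem follows from Cartan's theorem on locally symmetric spaces, as in \cite{TV}.
From now on, we assume that $S$ is nonsymmetric.
We extend the given $u$ to an adapted frame on a connected neighborhood $O$ of $p$,
and determine its connection form $\tau$.

\subsection{Reducing the connection form}

The Hessians computed above show that, modulo $\fh$,
all the values of $\tau$ are values of $\Lambda$.

\begin{Prop}
\label{prop:reduction}
There are linear maps $\phi : \fs \to \fv$ and $\zeta : \fs \to \fz$,
depending smoothly on the point of $O$, such that
\begin{align}
\label{eq:reduction}
\tau_X - \Lambda_{\phi X} - \Lambda_{\zeta X} \in \fh \quad (X \in \fs) .
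\end{align}
\end{Prop}

\begin{proof}
By Propositions~\ref{prop:bochner} and \ref{prop:hessian}, we have
\begin{align}
\label{eq:two-sums}
\sum_k q_1(\tau_{e_k} , \tau_{e_k}) = 0 , \quad \sum_k q_2(\tau_{e_k} , \tau_{e_k}) = 0 .
\end{align}
The first sum consists of nonnegative terms.
Hence the odd part $b$ of each $\tau_{e_k}$ satisfies $b x = J_x b A$ for all $x \in \fw$,
that is, $b = \Lambda_U$ with $U = - bA$.
We can therefore write $\tau_{e_k} = \Lambda_U + \eta + \kappa$
with $\eta \in \fk$ and $\kappa \in \so(\fv)$.
Now the second sum in \eqref{eq:two-sums} consists of nonpositive terms,
and so $\kappa$ commutes with every $J_i$.
By Lemma~\ref{lem:k}, we obtain $\kappa \in \fh$ and
$\eta + \kappa \in \Lambda(\fz) \oplus \fh$.
This proves \eqref{eq:reduction}.
The maps are smooth, since $\nabla_X A = - \phi X - 2 \zeta X$.
\end{proof}

\subsection{The second Bianchi identity}

It follows from \eqref{eq:reduction} that
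\begin{align}
\label{eq:nablaRM}
\nabla_X R = \Lambda_{\phi X} \cdot R + F_{\zeta X} ,
\end{align}
where the two terms have degrees $3$ and $4$.
The second Bianchi identity thus gives linear equations for $\phi$ and $\zeta$.

\begin{Prop}
\label{prop:bianchi}
There are smooth functions $\mu : O \to \R$ and $\psi : O \to \so(\fv)$ such that
\begin{align}
\phi |_{\fw} = 0 , \quad \phi |_{\fv} = \mu I + \psi , \quad
\zeta A = 0 , \quad \zeta |_{\fz} = \mu I .
\end{align}
\end{Prop}

\begin{proof}
Let $x \in \fw$ and $V_1 , \ldots , V_4 \in \fv$.
For any $Y \in \fs$, the second Bianchi identity reads
\begin{align}
\label{eq:bianchi}
\begin{aligned}
& (\nabla_x R)(V_1 , Y , V_3 , V_4) \\
& \qquad = (\nabla_{V_4} R)(V_1 , Y , V_3 , x) - (\nabla_{V_3} R)(V_1 , Y , V_4 , x) .
\end{aligned}
\end{align}
If $Y \in \fw$, then the right-hand side vanishes,
because \eqref{eq:nablaRM} has no part of degree $2$.
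Hence $\Lambda_{\phi x} \cdot R = 0$, and Proposition~\ref{prop:injective} gives $\phi x = 0$.
In what follows, we regard $\phi$ as an endomorphism of $\fv$.

We next take $Y = V_2$ in \eqref{eq:bianchi}, and use Lemma~\ref{lem:nablaR}~(2).
For $x = A$, we get $F_{\zeta A} = 0$, and hence $\zeta A = 0$.
For $x = Z \in \fz$, we get
\begin{align}
\label{eq:key}
2 F_{\zeta Z}(V_1 , V_2) = F_Z(V_1 , V_2) \, \phi + \phi^\top F_Z(V_1 , V_2) .
\end{align}
Since $F_Z[J_Z] = 0$, this implies $F_{\zeta Z}[J_Z] = 0$.
By Lemma~\ref{lem:trace}, the component of $\zeta Z$ orthogonal to $Z$ must vanish.
As this holds for every nonzero $Z$, we have $\zeta|_{\fz} = \mu I$ for some function $\mu$.

Put $\psi := \phi - \mu I$.
Then \eqref{eq:key} says that
\begin{align}
\label{eq:E}
E \psi + \psi^\top E = 0
\end{align}
for every linear combination $E$ of the endomorphisms $F_Z(V_1,V_2)$.
By \eqref{eq:trace}, we may take $E_1 = \Theta J_j$ and $E_2 = \Theta J_j J_i$ with $i \ne j$.
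Both are invertible, and \eqref{eq:E} shows that $\psi$ commutes with $E_1^{-1} E_2 = J_i$.
Since $m \ge 2$, this holds for every $i$.
Thus $\psi$ commutes with $E_1$, which is a polynomial in $J_1 , \ldots , J_m$.
Now \eqref{eq:E} gives $\psi^\top = - \psi$.
\end{proof}

\subsection{The Riccati equation}

Put $\sigma := \zeta|_{\fv} : \fv \to \fz$.
For the left-invariant frame of $S$, one has $(\mu , \psi , \sigma) = (1,0,0)$.
We show that the same holds on $M$ up to sign, by differentiating along $A$.

\begin{Prop}
\label{prop:riccati}
We have $\psi = 0$ and $\sigma = 0$, and $\mu$ is the constant $1$ or $-1$.
\end{Prop}

\begin{proof}
By Propositions~\ref{prop:reduction} and \ref{prop:bianchi}, we have $\tau_A \in \fh$.
Hence $\nabla_A A = 0$, and the distributions $\fv$ and $\fz$ are parallel along $A$.
The tensor $B := - \nabla A$ annihilates $A$, and on $\fv \oplus \fz$ it has the block form
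\begin{align}
B = \begin{pmatrix} \mu I + \psi & 0 \\ 2 \sigma & 2 \mu I \end{pmatrix} .
\end{align}
Denote $\nabla_A$ by a prime.
Since $A$ is a geodesic vector field, we have the Riccati equation
$B' = B^2 + R(\cdot , A) A$.
The last term is $-I$ on $\fv$ and $-4I$ on $\fz$.
Thus the three blocks give
\begin{align}
\label{eq:riccati}
\mu' = 2 (\mu^2 - 1) , \quad
\mu' I + \psi' = (\mu I + \psi)^2 - I , \quad
\sigma' = 3 \mu \sigma + \sigma \psi .
\end{align}
The symmetric part of the second equation, together with the first, yields
\begin{align}
\label{eq:psi}
\psi^2 = (\mu^2 - 1) I .
\end{align}
Hence $\phi^\top \phi = \mu^2 I - \psi^2 = I$, and $\{ \phi U_a \}$ is an orthonormal basis of $\fv$.
By \eqref{eq:nablaRM} and Proposition~\ref{prop:injective}, we obtain
\begin{align}
|\nabla R|^2 = \sum_a |\Lambda_{U_a} \cdot R|^2 + c \, (m \mu^2 + |\sigma|^2) .
\end{align}
This agrees with its value on $S$ by Proposition~\ref{prop:bochner}, and therefore
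\begin{align}
\label{eq:sigma}
|\sigma|^2 = m (1 - \mu^2) .
\end{align}

We differentiate \eqref{eq:sigma} along $A$, using \eqref{eq:riccati}.
Since $\psi$ is skew-symmetric, the left-hand side has derivative
$6 \mu |\sigma|^2 = 6 m \mu (1 - \mu^2)$.
The right-hand side has derivative $4 m \mu (1 - \mu^2)$.
Hence $\mu (1 - \mu^2) = 0$ on $O$, and $\mu$ is constant.
The first equation of \eqref{eq:riccati} now gives $\mu = \pm 1$.
Finally, \eqref{eq:psi} and \eqref{eq:sigma} show $\psi = 0$ and $\sigma = 0$.
\end{proof}

\subsection{Constructing a local isometry}

The last step is the familiar construction of Ambrose and Singer (\cite{AS}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that $\tau_X - \mu \Lambda_X \in \fh$ with $\mu = \pm 1$.
The negative of an adapted frame is adapted, and its connection form is $X \mapsto - \tau_X$.
After replacing $u$ by $-u$ if necessary, we may thus assume $\mu = 1$.

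We regard $\Lambda$ and the bracket $[ \, , ]_{\fs}$ of $\fs$ as tensor fields on $O$,
and put $D := \nabla - \Lambda$.
The connection form of $D$ takes values in $\fh$, so that $D \Lambda = 0$ by Lemma~\ref{lem:k}.
The torsion of $D$ is $- [ \, , ]_{\fs}$.
Hence the curvature $R^D$ of $D$ satisfies
\begin{align}
R(X,Y) = R^D(X,Y) + [\Lambda_X , \Lambda_Y] - \Lambda_{[X,Y]_{\fs}} ,
\end{align}
and \eqref{eq:Lambda} shows $R^D = 0$.
Near $p$, we can therefore extend $u$ to a $D$-parallel orthonormal frame.
The torsion of $D$ is parallel,
and so the vector fields of this frame have the same bracket relations as $\fs$.
By the Frobenius theorem, there is a local diffeomorphism from $S$ to $M$
which sends $o$ to $p$ and the left-invariant frame to this frame.
It is a local isometry with differential $u$.
\end{proof}

A manifold locally isometric to $S$ is real analytic.
A germ of an isometry between connected, simply-connected, and complete analytic Riemannian manifolds
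extends to a global isometry (\cite[Ch.~VI, Corollary~6.4]{KN}).
Since $S$ is harmonic (\cite{DR}), we obtain Corollary~\ref{cor:global}~(1),
and the case $M = S$ gives Corollary~\ref{cor:global}~(2).

\subsection{Closed manifolds}

It remains to prove Corollary~\ref{cor:closed}.
In order to control the derivatives of the curvature,
we smooth the metrics by the Ricci flow, following Bemelmans, Min-Oo, and Ruh (\cite{BMR}).

\begin{Lem}
\label{lem:smoothing}
Let $(M_j , g_j)$ be closed manifolds which are $\varepsilon_j$-modelled on $S$,
with $\varepsilon_j \to 0$.
Then there are metrics $h_j$ on $M_j$ such that, in suitable orthonormal bases,
the tensors $(R , \nabla R , \nabla^2 R)$ of $h_j$ converge to those of $S$,
uniformly over the points of $M_j$.
\end{Lem}

\begin{proof}
Put $\lambda := -(n+4m)$ and $E := \Ric - \lambda g$,
and consider the rescaled Ricci flow $\partial_t g = -2E$ starting at $g_j$.
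The initial curvatures are uniformly bounded.
Hence the flows exist on a common interval $[0,T]$ with uniformly bounded curvature,
and each $|\nabla^k R|$ is bounded at time $T$ independently of $j$ (\cite{Shi}).
Let $h_j$ be the metric at time $T$.
One has $\partial_t E = \Delta_L E + 2 \lambda E$, where $\Delta_L$ is the Lichnerowicz Laplacian.
The maximum principle gives $|E| \le C \varepsilon_j$ on $[0,T]$, with $C$ independent of $j$.
Therefore
\begin{align}
\label{eq:close}
e^{-2CT \varepsilon_j} g_j \le h_j \le e^{2CT \varepsilon_j} g_j .
\end{align}

Take arbitrary points $p_j \in M_j$.
It is enough to prove the convergence at $p_j$ along a subsequence.
We pull back both metrics by the exponential map of $g_j$
to a ball of fixed radius in $T_{p_j} M_j$.
By \cite{JK}, the pulled-back metrics $g_j$ admit harmonic coordinates around the origin,
defined on a fixed Euclidean ball $\Omega$,
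in which they are uniformly positive definite and bounded in $C^{1,\alpha}$.
Passing to a subsequence, we have $g_j \to g$ in $C^1$.
In these coordinates,
\begin{align}
g_j^{ab} \partial_a \partial_b (g_j)_{kl} + Q_{kl}(g_j , \partial g_j) = -2 \Ric(g_j)_{kl} ,
\end{align}
where $Q_{kl}$ is a universal smooth expression.
The right-hand side converges uniformly to $-2 \lambda g_{kl}$.
By the interior $L^q$ estimates,
$g_j \to g$ in $W^{2,q}_{\mathrm{loc}}$ for every finite $q$,
and $g$ is smooth by elliptic regularity.
Along a further subsequence, the curvature tensors converge almost everywhere.
Since the orbit $\mathrm{O}(\fs) \cdot R$ is closed and the curvature of $g$ is continuous,
$(\Omega , g)$ is modelled on $S$.
By Theorem~\ref{thm:main}, it is locally isometric to $S$.

By \eqref{eq:close}, the metrics $h_j$ also converge uniformly to $g$ on $\Omega$.
They are thus noncollapsed near the origin,
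and have uniform bounds on all the derivatives of their curvature.
By the local Cheeger--Gromov compactness theorem (see \cite[Ch.~11]{Pet}),
small $h_j$-balls around the origin subconverge smoothly, modulo diffeomorphisms.
The limit is isometric to a $g$-ball as a metric space,
and hence as a Riemannian manifold by the Myers--Steenrod theorem.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Suppose that the assertion is false, and take $(M_j , h_j)$ as in Lemma~\ref{lem:smoothing}.
On any Riemannian manifold, consider the symmetric tensor
\begin{align}
\beta(X,Y) := \inner{\nabla_X R}{\nabla_Y R} .
\end{align}
On $S$, its smallest eigenvalue is simple by Proposition~\ref{prop:injective},
with unit eigenvectors $\pm A$.
Moreover, $\Div A = -(n+2m)$ by \eqref{eq:connection}.
Hence, for large $j$, the smallest eigenvalue of $\beta$ is simple everywhere on $(M_j , h_j)$,
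and locally it has a smooth unit eigenvector field $A_j$, unique up to sign.
The derivative $\nabla A_j$ is a continuous function of $(\beta , \nabla \beta , A_j)$.
Thus Lemma~\ref{lem:smoothing} shows that $|\Div A_j|$ tends uniformly to $n + 2m$.
For large $j$, the condition $\Div A_j < 0$ therefore fixes the sign,
and defines $A_j$ on all of $M_j$.
Since $M_j$ is closed, this contradicts the divergence theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
W.~Ambrose and I.~M.~Singer,
\textit{On homogeneous Riemannian manifolds},
Duke Math. J. \textbf{25} (1958), 647--669.

\bibitem{BMR}
J.~Bemelmans, Min-Oo, and E.~A.~Ruh,
\textit{Smoothing Riemannian metrics},
Math. Z. \textbf{188} (1984), 69--74.

\bibitem{Ber}
M.~Berger,
\textit{Sur quelques vari\'et\'es d'Einstein compactes},
Ann. Mat. Pura Appl. (4) \textbf{53} (1961), 89--95.

\bibitem{BTV}
J.~Berndt, F.~Tricerri, and L.~Vanhecke,
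\textit{Generalized Heisenberg groups and Damek--Ricci harmonic spaces},
Lecture Notes in Math. \textbf{1598}, Springer, 1995.

\bibitem{BKV}
E.~Boeckx, O.~Kowalski, and L.~Vanhecke,
\textit{Riemannian manifolds of conullity two},
World Scientific, 1996.

\bibitem{Bor}
A.~Borel,
\textit{Compact Clifford--Klein forms of symmetric spaces},
Topology \textbf{2} (1963), 111--122.

\bibitem{CDKR}
M.~Cowling, A.~H.~Dooley, A.~Kor\'anyi, and F.~Ricci,
\textit{$H$-type groups and Iwasawa decompositions},
Adv. Math. \textbf{87} (1991), 1--41.

\bibitem{DR}
E.~Damek and F.~Ricci,
\textit{A class of nonsymmetric harmonic Riemannian spaces},
Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 139--142.

\bibitem{Der}
A.~Derdzinski,
\textit{Curvature-homogeneous indefinite Einstein metrics in dimension four: the diagonalizable case},
Contemp. Math. \textbf{337} (2003), 21--38.

\bibitem{FKM}
D.~Ferus, H.~Karcher, and H.~F.~M\"unzner,
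\textit{Cliffordalgebren und neue isoparametrische Hyperfl\"achen},
Math. Z. \textbf{177} (1981), 479--502.

\bibitem{Ham}
R.~S.~Hamilton,
\textit{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Heb}
J.~Heber,
\textit{On harmonic and asymptotically harmonic homogeneous spaces},
Geom. Funct. Anal. \textbf{16} (2006), 869--890.

\bibitem{JK}
J.~Jost and H.~Karcher,
\textit{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen},
Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem{KN}
S.~Kobayashi and K.~Nomizu,
\textit{Foundations of differential geometry, Vol.~I},
Interscience, 1963.

\bibitem{Kow}
O.~Kowalski,
\textit{A classification of Riemannian $3$-manifolds with constant principal Ricci curvatures
$\rho_1 = \rho_2 \ne \rho_3$},
Nagoya Math. J. \textbf{132} (1993), 1--36.

\bibitem{Las}
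F.~G.~Lastaria,
\textit{Homogeneous metrics with the same curvature},
Simon Stevin \textbf{65} (1991), 267--281.

\bibitem{Nik}
Y.~Nikolayevsky,
\textit{Osserman manifolds and Clifford structures},
Houston J. Math. \textbf{29} (2003), 59--75.

\bibitem{Pet}
P.~Petersen,
\textit{Riemannian geometry}, third edition,
Graduate Texts in Math. \textbf{171}, Springer, 2016.

\bibitem{Sek}
K.~Sekigawa,
\textit{On some $3$-dimensional complete Riemannian manifolds satisfying $R(X,Y) \cdot R = 0$},
T\^ohoku Math. J. (2) \textbf{27} (1975), 561--568.

\bibitem{Shi}
W.-X.~Shi,
\textit{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem{Sin}
I.~M.~Singer,
\textit{Infinitesimally homogeneous spaces},
Comm. Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{TV}
F.~Tricerri and L.~Vanhecke,
\textit{Vari\'et\'es riemanniennes dont le tenseur de courbure est celui d'un espace
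sym\'etrique riemannien irr\'eductible},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 233--235.

\end{thebibliography}

\end{document}
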